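\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx,array}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{informaltheorem}{Main theorem (informal)}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sat}{\mathcal S}
\newcommand{\Equality}{\textnormal{\textsc{Imp--MI Equality}}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Completeness of Canonical Closure Representations:\\
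A Short Proof with Premises of Size Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn logic, Formal Concept Analysis, convex geometry, and database theory all
describe closure systems in two ways: by implications that the closed sets
obey, and by a list of sets whose intersections are the closed sets. In July
2026, Babin settled a thirty-year-old question by proving that it is
coNP-complete to decide whether two such descriptions agree. His theorem
covers acyclic implications with premises of size at most three and lists
consisting only of meet-irreducible closed sets.

We give a shorter, self-contained proof. From a $3$-CNF formula we build an
acyclic base whose meet-irreducibles are the members of an explicit
polynomial-size list together with the satisfying assignments of the formula.
Two direct lemmas establish this description. All the restrictions in Babin's
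theorem are retained, and the premise size drops to two, which is best
possible unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\paragraph{AI-assistance disclosure.}
This paper was written by Claude, an AI system. It has not been refereed or
formally verified.

\section{Introduction}

\subsection{One problem in several fields}

A family of sets closed under intersection may be given by rules or by
generators, and either description may be exponentially longer than the other.
Any attempt to translate between them meets the following question:
\begin{quote}
Given the rules and some correct generators, how hard is it to tell whether a
generator is missing?
\end{quote}
Khardon~\cite{Khardon} posed it for Horn formulas and their characteristic
models. Related questions concern Armstrong relations in
databases~\cite{GL}, pseudo-intents in Formal Concept Analysis~\cite{BK}, and
irreducible closed sets of acyclic convex geometries~\cite{DOV}.
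Babin~\cite{Babin} proved that the question is coNP-complete and derived lower
bounds in each of these fields. We simplify the proof of that central theorem.

\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{The reduction in plain language.}
A formula is turned into a set of rules and a list of correct generators. The
generators missing from the list are exactly its satisfying assignments.
\end{minipage}}
\end{center}

\subsection{The mathematical core}

A set $\Sigma$ of implications determines the family $\C_\Sigma$ of sets that
obey them. A list $\M$ determines the family $\Int(\M)$ of intersections of
its members. The closed sets that are not intersections of larger closed sets
are called meet-irreducible, and they form the canonical list
$\MI(\C_\Sigma)$. The problem is to test whether $\C_\Sigma=\Int(\M)$.

\subsection{Main theorem and comparison}

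\begin{informaltheorem}
Testing $\C_\Sigma=\Int(\M)$ is coNP-complete. It stays so for acyclic
$\Sigma$ with premises of size two and lists that satisfy
$\M\subseteq\MI(\C_\Sigma)$ and $\M=\MI(\Int(\M))$.
\end{informaltheorem}

With ``at most three'' in place of ``two'', this is the main theorem
of~\cite{Babin}. The two proofs compare as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\bfseries}lYY@{}}
\toprule
Step & Babin~\cite{Babin} & This paper\\
\midrule
Construction
& One chain per clause; three kinds of rules
& One chain per variable; two kinds of rules\\
Auxiliary gates
& A locality lemma, a base case, a recurrence proved in both directions, and
  its solution
& Lemmas~\ref{lem:valid} and~\ref{lem:separate}, both direct\\
Target element
& Two further lemmas
& Treated as a gate in the same two lemmas\\
Unlisted irreducibles
& Obtained by extending an assignment to a maximal set
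& The satisfying assignments themselves\\
\bottomrule
\end{tabularx}
\end{center}

\subsection{Proof idea and scope}

Each variable has a chain of gates, which starts when both of its literals are
present. The chain then passes the clauses one by one, using a present literal
from each. All chains end in the same gate $x$ (Figure~\ref{fig:chains}). A
satisfying assignment starts no chain, but it can carry any started chain to
$x$. It is therefore a maximal closed set omitting $x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  every node/.style={font=\small},
  gate/.style={draw,rounded corners=1.5pt,minimum width=1.1cm,
               minimum height=0.55cm},
  arr/.style={-{Latex[length=2mm]},thick}]
  \node[gate] (x) at (11.2,0) {$x$};
  \foreach \v/\h in {1/0.75,n/-0.75}{
    \node (a\v) at (0,\h) {$z_{\v}$ and $\neg z_{\v}$};
    \node[gate] (b\v) at (2.3,\h) {$g_{\v,0}$};
    \node[gate] (c\v) at (4.5,\h) {$g_{\v,1}$};
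    \node (d\v) at (6.4,\h) {$\cdots$};
    \node[gate] (e\v) at (8.7,\h) {$g_{\v,m-1}$};
    \draw[arr] (a\v) -- (b\v);
    \draw[arr] (b\v) -- node[above] {$C_1$} (c\v);
    \draw[arr] (c\v) -- node[above] {$C_2$} (d\v);
    \draw[arr] (d\v) -- node[above] {$C_{m-1}$} (e\v);
    \draw[arr] (e\v) -- node[above] {$C_m$} (x);
  }
  \node at (2.3,0.1) {$\vdots$};
  \node at (8.7,0.1) {$\vdots$};
\end{tikzpicture}
\caption{The variable chains. An arrow labelled $C_j$ can be followed when
some literal of $C_j$ is present.}
\label{fig:chains}
\end{figure}

The main saving is that we never analyze an unknown \emph{maximal} closed set.
We take any closed set that omits a gate $y$ and look for its last gate on the
way to $y$. If there is one, the next clause must be entirely absent, and this
names a listed set containing the given one. If there is none, the starting
rules supply the answer.

Several ingredients come from earlier work. The parallel chains of gates and
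the shape of the listed sets are Babin's~\cite{Babin}; we exchange the roles
of variables and clauses. Rules with two-element premises that first detect a
conflict and then test clauses occur in Defrain and Nourine~\cite{DN}, who
adapt a reduction of Kavvadias, Sideri, and Stavropoulos~\cite{KSS}. Their
base is cyclic and their problem is lattice dualization. The plan of hiding
satisfying assignments among a few obvious maximal sets goes back to Lawler,
Lenstra, and Rinnooy Kan~\cite{LLR}. The only external result used in our
proof is the NP-completeness of $3$-\textsc{SAT}.

\section{Preliminaries}

A \emph{closure system} on a finite set $U$ is an intersection-closed family
$\C\subseteq2^U$ with $U\in\C$. Its members are called \emph{closed}. A closed
set $M\ne U$ is \emph{meet-irreducible} if it is not the intersection of two
strictly larger closed sets, and $\MI(\C)$ denotes the family of such sets.
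For $\F\subseteq2^U$, the closure system $\Int(\F)$ consists of the
intersections of subfamilies of $\F$, the empty subfamily giving $U$.

An \emph{implicational base} $\Sigma$ is a set of rules $A\to b$ with
\emph{premise} $A\subseteq U$ and \emph{conclusion} $b\in U$. The closure
system $\C_\Sigma$ consists of the sets that contain the conclusion of a rule
whenever they contain its premise. The \emph{dependency digraph} has an arc
from each premise element of a rule to the conclusion of that rule. We call
$\Sigma$ \emph{acyclic} when this digraph is.

\begin{problem}[Imp--MI Equality]
The input is a finite set $U$, a base $\Sigma$ on $U$, and a list
$\M\subseteq2^U$. Is $\C_\Sigma=\Int(\M)$?
\end{problem}

Say that a set $M$ \emph{separates} $X$ from $y$ if $X\subseteq M$ and
$y\notin M$.

\begin{lemma}[Standard facts]\label{lem:facts}
Let $\C$ be a closure system on $U$ and let $\F\subseteq2^U$.
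\begin{enumerate}[label=\textup{(\roman*)}]
\item A set $X\subseteq U$ lies in $\Int(\F)$ if and only if, for each
  $y\in U\setminus X$, some member of $\F$ separates $X$ from $y$.
\item If $M$ is maximal among the closed sets omitting some $y\in U$, then
  $M\in\MI(\C)$.
\item If $\F\subseteq\MI(\C)$, then $\MI(\Int(\F))=\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both conditions say that $X$ is the intersection of the members of $\F$
that contain it.

(ii) Any two strictly larger closed sets share the element $y\notin M$.

(iii) Since $\Int(\F)\subseteq\C$, the members of $\F$ stay meet-irreducible
in $\Int(\F)$. Conversely, a meet-irreducible of $\Int(\F)$ has the form
$F_1\cap\dots\cap F_r$ with $r\ge1$ and all $F_k\in\F$. Applying
irreducibility repeatedly shows that it equals some $F_k$.
\end{proof}

\begin{proposition}\label{prop:conp}
\Equality{} is in coNP.
\end{proposition}

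\begin{proof}
If the two families differ, some set lies in just one of them. This can be
verified in polynomial time from the rules and Lemma~\ref{lem:facts}(i).
\end{proof}

\section{The reduction}

Satisfiability is NP-complete for CNF formulas in which every clause is a set
of exactly three literals~\cite[Theorem~3.1]{GJ}. Fix such a formula
$\varphi=C_1\wedge\dots\wedge C_m$ on variables $z_1,\dots,z_n$. We may assume
that $m\ge1$ and that no clause is repeated. Put $L_i=\{z_i,\neg z_i\}$ and
$L=L_1\cup\dots\cup L_n$. An \emph{assignment} is a subset of $L$ with exactly
one element from each $L_i$. It is \emph{satisfying} if it meets every clause.
Let $\Sat_\varphi$ be the family of satisfying assignments.

For $1\le i\le n$, \emph{chain} $i$ consists of new elements
$g_{i,0},\dots,g_{i,m}$, called \emph{gates}; the gate $g_{i,j}$ has
\emph{stage} $j$. The gates are distinct, except that all chains share their
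last gate:
\[
  g_{1,m}=\dots=g_{n,m}=x.
\]
The ground set $U$ consists of the literals and the gates. The base
$\Sigma_\varphi$ has the rules
\begin{align}
  L_i&\to g_{i,0} &&(1\le i\le n),\label{eq:start}\\
  \{g_{i,j-1},\ell\}&\to g_{i,j}
     &&(1\le i\le n,\ 1\le j\le m,\ \ell\in C_j).\label{eq:step}
\end{align}
All premises have size two. Each dependency arc goes from a literal to a gate,
or from a gate to a gate of the next stage, so the base is acyclic. Write
$\C_\varphi$ for its closure system.

\subsection{The supplied family}

For a gate $y$ of stage $j$ and for $0\le t\le j$, let
\[
  G_t(y)=\{g_{i,s}:\text{chain $i$ passes through $y$, and }t\le s\le j\}.
\]
If $y\ne x$, this is a segment of one chain, ending at $y$. If $y=x$, it is
the set of all gates of stage at least $t$. The supplied family $\M_\varphi$
consists of the sets
\begin{align}
  &U\setminus\{\ell\}
    &&(\ell\in L),\tag{M1}\label{eq:M1}\\
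  &U\setminus\bigl(C_t\cup G_t(y)\bigr)
    &&(y\text{ a gate of stage }j,\ 1\le t\le j),\tag{M2}\label{eq:M2}\\
  &U\setminus\bigl(\{\ell\}\cup G_0(y)\bigr)
    &&(y\ne x\text{ a gate of chain }i,\ \ell\in L_i).\tag{M3}\label{eq:M3}
\end{align}
The satisfying assignments are not supplied, but they have the same shape.
Since $G_0(x)$ is the set of all gates, they are the sets
\begin{equation}
  S=U\setminus\bigl((L\setminus S)\cup G_0(x)\bigr)
  \qquad(S\in\Sat_\varphi).\tag{S}\label{eq:S}
\end{equation}
Every supplied set contains a gate, namely $g_{1,0}$ in \eqref{eq:M2} and $x$
otherwise. Hence $\M_\varphi$ and $\Sat_\varphi$ are disjoint.

\section{Classification of the meet-irreducibles}

\begin{lemma}[Validity]\label{lem:valid}
$\M_\varphi\cup\Sat_\varphi\subseteq\MI(\C_\varphi)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:facts}(ii). No rule concludes a literal, so
$U\setminus\{\ell\}$ is closed, and it is clearly maximal among the sets
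omitting $\ell$. Each set in \eqref{eq:M2}, \eqref{eq:M3}, or \eqref{eq:S} has
the form $M=U\setminus(K\cup G_t(y))$, where $K\subseteq L$ satisfies two
conditions:
\begin{enumerate}[label=(\Alph*)]
\item if $t\ge1$, then $K=C_t$; if $t=0$, then $K$ consists of one literal of
  $L_i$ for each chain $i$ through $y$;
\item every clause $C_r$ with $r>t$ has a literal outside $K$, hence in $M$.
\end{enumerate}
Condition (A) is read off from the definitions. Condition (B) holds in
\eqref{eq:M2} because the clauses are distinct triples, in \eqref{eq:M3}
because $|K|=1$, and in \eqref{eq:S} because $S$ is satisfying.

\emph{The set $M$ is closed.} A rule with conclusion outside $M$ belongs to a
chain $i$ through $y$ and concludes some $g_{i,s}\in G_t(y)$. If $s>t$, its
premise contains $g_{i,s-1}\in G_t(y)$. If $s=t$, its premise meets $K$, by
(A). In neither case is the premise contained in $M$.

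\emph{Every closed $X\supsetneq M$ contains $y$.} Such an $X$ contains a gate
of $G_t(y)$ or a literal $\ell\in K$. In the latter case, by (A), $\ell$
derives $g_{i,t}$ on some chain $i$ through $y$: together with
$g_{i,t-1}\in M$ if $t\ge1$, and together with its opposite literal, which
lies in $M$, if $t=0$. So $X$ contains a gate of $G_t(y)$ in both cases. By
(B), the rules \eqref{eq:step} lead from that gate along its chain to $y$.
\end{proof}

\begin{lemma}[Separation]\label{lem:separate}
If $X\in\C_\varphi$ and $y\in U\setminus X$, then some member of
$\M_\varphi\cup\Sat_\varphi$ separates $X$ from $y$.
\end{lemma}

\begin{proof}
If $y$ is a literal, use \eqref{eq:M1}. Let $y$ be a gate of stage $j$. Since
$G_j(y)=\{y\}$ is disjoint from $X$, there is a least $t$ with
$X\cap G_t(y)=\emptyset$.

If $t\ge1$, some chain $i$ through $y$ has $g_{i,t-1}\in X$ and
$g_{i,t}\notin X$. By \eqref{eq:step}, $X$ is disjoint from $C_t$. Thus
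$U\setminus(C_t\cup G_t(y))$ separates $X$ from $y$.

If $t=0$, then by \eqref{eq:start}, $X$ omits a literal of $L_i$ for each
chain $i$ through $y$. For $y\ne x$, this gives a separating set of the form
\eqref{eq:M3}. For $y=x$, the set $X$ contains no gate and no two opposite
literals, so it lies in an assignment $S$. If $S$ is satisfying, use $S$.
Otherwise $S$ is disjoint from some clause $C_r$, and
$U\setminus(C_r\cup G_r(x))$ separates $X$ from $x$.
\end{proof}

\begin{proposition}[All meet-irreducibles]\label{prop:all}
$\C_\varphi=\Int(\M_\varphi\cup\Sat_\varphi)$ and
$\MI(\C_\varphi)=\M_\varphi\cup\Sat_\varphi$.
\end{proposition}

\begin{proof}
In the first equality, $\supseteq$ follows from Lemma~\ref{lem:valid}, and
$\subseteq$ follows from Lemmas~\ref{lem:separate} and~\ref{lem:facts}(i). The
second equality then follows from Lemmas~\ref{lem:valid}
and~\ref{lem:facts}(iii).
\end{proof}

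\section{Correctness and complexity}

\begin{theorem}[Main theorem]\label{thm:main}
\Equality{} is coNP-complete. It remains coNP-hard when all four of the
following conditions are imposed:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each rule has one conclusion and a premise of size two;
\item $\Sigma$ is acyclic;
\item $\M\subseteq\MI(\C_\Sigma)$;
\item $\M=\MI(\Int(\M))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:conp} gives the upper bound. The instance
$(U,\Sigma_\varphi,\M_\varphi)$ has $2n+nm+1$ elements, $n+3nm$ rules, and
$O(nm^2)$ explicitly described sets, so it can be written down in polynomial
time. It satisfies (a) and (b) by construction, (c) by Lemma~\ref{lem:valid},
and therefore (d) by Lemma~\ref{lem:facts}(iii).

If $\varphi$ is unsatisfiable, then $\Sat_\varphi=\emptyset$, and
Proposition~\ref{prop:all} gives $\C_\varphi=\Int(\M_\varphi)$. If $\varphi$
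has a satisfying assignment $S$, then $S\in\MI(\C_\varphi)$, whereas
$S\notin\M_\varphi=\MI(\Int(\M_\varphi))$. Hence
$\C_\varphi\ne\Int(\M_\varphi)$.
\end{proof}

\section{Consequences}

The transfers to characteristic models, pseudo-intents, and functional
dependencies are given in~\cite{Babin}, and we do not repeat them. We record
two statements about premise size. The first sharpens Babin's enumeration
bound by the usual time-limit argument.

\begin{corollary}[Enumeration]
Unless $\mathrm P=\mathrm{NP}$, no algorithm lists $\MI(\C_\Sigma)$ in time
polynomial in the input and output sizes, even for acyclic $\Sigma$ with
premises of size two.
\end{corollary}

\begin{proof}
Run such an algorithm on $\Sigma_\varphi$ for the polynomial number of steps
that it would be allowed if its output were $\M_\varphi$. By
Proposition~\ref{prop:all}, it halts within this limit with output
$\M_\varphi$ exactly when $\varphi$ is unsatisfiable.
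\end{proof}

The second is the familiar distributive case. It shows that the premise size
in Theorem~\ref{thm:main} cannot be lowered unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}[Premises of size one]
\Equality{} is in $\mathrm P$ for bases whose premises have size at most one.
\end{proposition}

\begin{proof}
Here the union of two closed sets is closed. So if some closed set omits $y$,
there is a largest one, $N_y$. It consists of the elements from which $y$
cannot be derived, and it is found by forward chaining. By
Lemma~\ref{lem:facts}(i), the sets $N_y$ generate $\C_\Sigma$ under
intersection. It suffices to test that each member of $\M$ is closed and that
each $N_y$ lies in $\Int(\M)$.
\end{proof}

\section{Conclusion}

With one chain per variable, the listed sets and the satisfying assignments
have a common form. One argument shows that all of them are meet-irreducible,
and a second shows that they generate every closed set. The supplied list is
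therefore always correct, and it is complete precisely when the formula is
unsatisfiable.

\begin{thebibliography}{9}
\small

\bibitem{Babin}
M.~Babin.
Completeness of canonical closure representations is coNP-complete.
arXiv:2607.18534, 2026.

\bibitem{BK}
M.~A. Babin and S.~O. Kuznetsov.
Computing premises of a minimal cover of functional dependencies is
intractable.
\emph{Discrete Applied Mathematics} 161 (2013), 742--749.

\bibitem{DN}
O.~Defrain and L.~Nourine.
Dualization in lattices given by implicational bases.
\emph{Theoretical Computer Science} 814 (2020), 169--176. arXiv:1901.07503.

\bibitem{DOV}
O.~Defrain, A.~Ohana, and S.~Vilmin.
Translating between the representations of an acyclic convex geometry of
bounded degree.
arXiv:2506.24052, 2025.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

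\bibitem{GL}
G.~Gottlob and L.~Libkin.
Investigations on Armstrong relations, dependency inference, and excluded
functional dependencies.
\emph{Acta Cybernetica} 9 (1990), 385--402.

\bibitem{KSS}
D.~J. Kavvadias, M.~Sideri, and E.~C. Stavropoulos.
Generating all maximal models of a Boolean expression.
\emph{Information Processing Letters} 74 (2000), 157--162.

\bibitem{Khardon}
R.~Khardon.
Translating between Horn representations and their characteristic models.
\emph{Journal of Artificial Intelligence Research} 3 (1995), 349--372.

\bibitem{LLR}
E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time
algorithms.
\emph{SIAM Journal on Computing} 9 (1980), 558--565.

\end{thebibliography}

\end{document}
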